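\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cL{\mathcal{L}}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\let\ep=\varepsilon
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}

\title{Embedded surfaces with prescribed mean curvature in $\R^3$: two reflections suffice, and one does not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study properly embedded surfaces in $\R^3$, of finite topology and with at most one end, whose mean curvature is a positive function $\cH$ of the Gauss map. Bueno, G\'alvez and Mira showed that the only one is a convex sphere when $\cH$ has three independent reflection symmetries. We prove that, when a convex sphere exists, two reflections are enough. We also prove that this is optimal. There are functions $\cH$ with one reflection symmetry, arbitrarily $C^\infty$-close to $1$, that admit both a convex sphere and an embedded surface of any given genus $g\geq 3$, either compact or with one end.
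\end{abstract}

\section{Introduction}

Given $\cH\in C^2(\S^2)$, an oriented surface $\Sigma$ in $\R^3$ with Gauss map $\eta$ is called an \emph{$\cH$-surface} if its mean curvature is
\begin{equation}
H_\Sigma=\cH\circ\eta .
\end{equation}
We always assume $\cH>0$. We denote by $\cM(\cH)$ the class of connected, properly embedded $\cH$-surfaces without boundary that have finite topology and at most one end.

For constant $\cH$, the theorems of Alexandrov \cite{Al} and Meeks \cite{Me} say that $\cM(\cH)$ contains only round spheres. For non-constant $\cH$, B. Guan and P. Guan \cite{GG} found a strictly convex $\cH$-sphere whenever $\cH$ is invariant under a group of isometries of $\S^2$ with no fixed points. G\'alvez and Mira \cite{GM} proved that a strictly convex $\cH$-sphere is, up to translation, the only immersed $\cH$-sphere. So Hopf's theorem needs no symmetry at all.

The theorems of Alexandrov and Meeks were extended by Bueno, G\'alvez and Mira \cite[Theorem 3.15]{BGM}: if $\cH$ is invariant under \emph{three} linearly independent reflections, then $\cM(\cH)$ consists of the translates of the Guan--Guan sphere. With two reflections they showed that compact embedded examples are spheres. For one-ended examples they obtained only cylindrical boundedness, and this in general under an added hypothesis on height estimates. One-ended examples do exist for some rotationally symmetric $\cH$; see \cite{BGM2}. There are analogous results in product spaces \cite{Bu}, but we know of no later improvement in $\R^3$.

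The natural question is whether a strictly convex $\cH$-sphere is always the only element of $\cM(\cH)$, up to translation. Our purpose is to answer it, and to find the exact number of reflections that this uniqueness requires. The paper is organized as follows.

In {\bf Section \ref{s2}} we recall some tools from \cite{BGM}, and show that the hypothesis on height estimates mentioned above always holds.

In {\bf Section \ref{s3}} we assume only that $\cH$ has two reflection symmetries. We prove (Theorem \ref{two}) that every surface in $\cM(\cH)$ is a doubly symmetric sphere or plane, and that
\begin{quote}\emph{if $\cM(\cH)$ contains a compact surface, then it contains nothing but the translates of that surface.}\end{quote}
We use a version of the Alexandrov function of Korevaar, Kusner and Solomon \cite{KKS}. Their tilted planes and their conserved flux are not available here. We replace them by area and curvature bounds along the end, and by a study of nodal domains.

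In {\bf Section \ref{s4}} we prove (Theorem \ref{one}) that the general answer is negative:
\begin{quote}\emph{for every $g\geq3$ there are functions $\cH$ arbitrarily $C^\infty$-close to $1$, with a reflection symmetry and a strictly convex $\cH$-sphere, that admit a compact embedded $\cH$-surface of genus $g$. The same holds with a one-ended surface in place of the compact one.}\end{quote}
The examples are chains of spheres that follow a curved planar network. The method comes from the gluing constructions of Kapouleas \cite{Ka} and Mazzeo--Pacard \cite{MP}. Butscher--Mazzeo \cite{BM} and Butscher \cite{But} used a small perturbation of the equation as a force acting on a chain of spheres, and Caldiroli--Musso \cite{CM} bent unduloids into embedded tori. In those three works the equation depends on the position. Ours is translation invariant, and the new point is that a function of the normal alone can exert independent forces on unduloids of different necksizes (Lemma \ref{force}).

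Some finer questions are not settled here. We have no examples of genus one or two, nor with $\cH(-x)=\cH(x)$. We also do not decide whether, with two reflections and no compact example, two planes with opposite ends can coexist.

\section{Basic properties of $\cH$-surfaces}\label{s2}

\subsection{Some known facts}

The unit sphere has $H=1$ for its inner normal. We write $\nu=-\eta$ and $\nu_i=\langle\nu,e_i\rangle$, and $\sigma$ is the second fundamental form. If $\Sigma$ is properly embedded, $\Omega$ is the component of $\R^3\setminus\Sigma$ whose outer normal is $\nu$. We will use the following facts.

\begin{enumerate}
\item[(P1)] Translations, and linear isometries that preserve $\cH$, take $\cH$-surfaces to $\cH$-surfaces. The difference of two equally oriented $\cH$-graphs solves a linear elliptic equation with $C^1$ coefficients and no zeroth order term. Hence the interior and boundary tangency principles hold, and so does unique continuation. If two different such graphs have a common horizontal tangent plane at a point, their difference is asymptotic there to a non-zero homogeneous harmonic polynomial \cite{Be}.
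\item[(P2)] Each function $\langle\nu,a\rangle$ is annihilated by $\cL=\Delta+2\langle\nabla_{\S}\cH(\eta),\nabla\cdot\rangle+|\sigma|^2$; see \cite[Section 4.1]{BGM}.
\item[(P3)] On $\cH$-graphs, $|\sigma|\leq C(\cH)$ at intrinsic distance at least $1$ from the boundary. Pointed sequences of $\cH$-surfaces with bounded $|\sigma|$ subconverge locally in $C^3$ away from their boundaries. See \cite[Theorem 3.2, Remark 3.3 and Theorem 2.14]{BGM}.
\item[(P4)] Let $\cH$ be invariant under the reflection in $v^\perp$. Suppose that $\cH$-graphs over closed domains of $v^\perp$ with zero boundary values, of either orientation, have uniformly bounded height. Then every one-ended $\Sigma\in\cM(\cH)$ lies in a slab parallel to $v^\perp$; see \cite[Theorem 3.12]{BGM}.
\end{enumerate}

\subsection{Height estimates in a direction of symmetry}

\begin{pro}\label{height}
Let $\cH$ be invariant under the reflection in $v^\perp$. On $\cH$-graphs in the direction $v$, the intrinsic distance to the boundary is bounded by a constant that depends only on $\cH$. In particular, the height bound required in {\rm (P4)} always holds.
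\end{pro}
\begin{proof}
We claim that there are $d,c>0$ such that $|\langle\nu,v\rangle|\geq c$ at all points at distance at least $d$ from the boundary. If not, take points $p_n$ on such graphs, with diverging distance to the boundary and $\langle\nu(p_n),v\rangle\to0$. By (P3) we get a complete limit, which we replace by its universal cover. By (P2) and the Harnack inequality, $\langle\nu,v\rangle\equiv0$ on the limit, and the quotients $\langle\nu,v\rangle/\langle\nu(p_n),v\rangle$ subconverge to a function $f>0$ with $\cL f=0$.

The limit is a cylinder with rulings parallel to $v$, over a curve of curvature $\kappa(s)\geq2\min\cH$. By symmetry, $\nabla_{\S}\cH(\eta)\perp v$ on it. So, with $z=\langle x,v\rangle$,
$$\cL=\partial_z^2+\cL_0,\qquad \cL_0=\partial_s^2+a(s)\partial_s+\kappa(s)^2 .$$
A component of $\nu$ orthogonal to $v$ is a non-trivial solution of $\cL_0=0$ with at least two zeros. On an interval containing both in its interior, the first Dirichlet eigenfunction therefore satisfies $\cL_0\phi=\mu^2\phi$ with $\mu>0$. Then $\phi(s)\cos\mu z$ is annihilated by $\cL$, is positive in a rectangle, and vanishes on its boundary. Its quotient by $f$ violates the maximum principle. This proves the claim.

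So, around a point far enough from the boundary, the surface is a graph over a disk of radius greater than $1/\min\cH$. This is impossible, by integration of the mean curvature equation over that disk.
\end{proof}

\section{Properly embedded $\cH$-surfaces: two reflections}\label{s3}

\begin{teo}\label{two}
Let $\cH\in C^2(\S^2)$, $\cH>0$, be invariant under the reflections in two different planes through the $x_3$-axis. Then:
\begin{enumerate}
\item Every $\Sigma\in\cM(\cH)$ is diffeomorphic to $\S^2$ or $\R^2$, and lies in a vertical solid half-cylinder. After a translation, it is a symmetric bi-graph over both planes.
\item Two surfaces of $\cM(\cH)$ on which $x_3$ is bounded below differ by a translation. The same holds with ``above'' in place of ``below''.
\item In particular, if $\cM(\cH)$ contains a compact surface, then it consists of the translates of that surface.
\end{enumerate}
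\end{teo}

Item 3 applies, for instance, to the mean curvature function of any smooth ovaloid with two planes of symmetry. Together with \cite{GG} it gives the next result, which contains \cite[Corollary 2.11 and Theorem 3.15]{BGM}.

\begin{cor}\label{cortwo}
Let $\cH\in C^2(\S^2)$, $\cH>0$, be invariant under a group of isometries of $\S^2$ that has no fixed points and contains two reflections. Then every $\Sigma\in\cM(\cH)$ is a translate of the Guan--Guan sphere.
\end{cor}

In Sections \ref{s31} and \ref{s32}, $\cH$ is as in Theorem \ref{two} and $\Sigma\in\cM(\cH)$ has one end. By (P4) and Proposition \ref{height}, $\Sigma$ lies in a cylinder $x_1^2+x_2^2\leq R^2$. As there is a single end, we may assume that $x_3\to+\infty$ along it. The sign of $H_\Sigma$ at a lowest point shows that $\Omega$ lies in the same cylinder. We take $e_1$ normal to an arbitrary vertical plane of symmetry of $\cH$.

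\subsection{Area and curvature estimates}\label{s31}

The test field in the next proof is in the spirit of White \cite{Wh}. The use of the Gauss--Bonnet formula follows Ilmanen \cite{Il}.

\begin{lem}\label{area}
The area and the integral of $|\sigma|^2$ over $\Sigma\cap\{|x_3-t|\leq1\}$ are bounded independently of $t$.
\end{lem}
\begin{proof}
Let $H_0=\cH(e_1)=\cH(-e_1)$, and put
$$f=x_1+\delta e^{Nx_2}-\delta'(x_3-t)^2,\qquad q=\partial_2f>0 .$$
Given $N\geq1$, choose $\delta>0$ so that $Nq\leq1$ on the cylinder. Let $U$ be the compact part of the cylinder where $f\geq-R-2$. On $U$ we have $|\partial_3f|\leq2\sqrt{\delta'(2R+3)}$, so we can choose $\delta'>0$ with $|\partial_3f|\leq q$ and $2\delta'\leq q$ there.

Let $b=|\nabla^\Sigma f|$. On $\Sigma\cap U$, the tangent part of $e_1$ satisfies $|e_1^\top|\leq b+2q$. Also $\nu_2^2\leq|e_1^\top|$ and $|H_\Sigma-H_0|\leq C|e_1^\top|$. Hence
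$${\rm tr}_\Sigma D^2f-2(H_\Sigma-H_0)\langle Df,\nu\rangle\geq Nq-C_1(b+q),$$
where $C_1$ depends only on $\cH$. Fix $N=C_1+2$. Let $Y=G(f)Df$, where $G(f)=(f+R+2)_+^2e^{Lf}$ and $C_1^2/(4L)\leq\min_Uq$. Since $G'\geq LG$,
$${\rm div}_\Sigma Y-2(H_\Sigma-H_0)\langle Y,\nu\rangle\geq G(f)(Lb^2-C_1b+2q)\geq G(f)q .$$
The divergence theorem on $\Sigma$ and on $\Omega$ gives
$$\int_\Sigma G(f)q\leq2H_0\int_\Sigma\langle Y,\nu\rangle=2H_0\int_\Omega{\rm div}\,Y\leq C,$$
with $C$ independent of $t$. As $f\geq-R-1$ for $|x_3-t|\leq1$, the area bound follows.

For $t$ large and almost every $s<2$, the surface $\Sigma_s=\Sigma\cap\{|x_3-t|\leq s\}$ has genus zero and smooth boundary. Each boundary curve is planar, with curvature $|\kappa|\leq|\sigma|/|\nabla^\Sigma x_3|$ and $\int|\kappa|\geq2\pi$. So the Gauss--Bonnet formula gives $-\int_{\Sigma_s}K\leq2\int_{\partial\Sigma_s}|\kappa|$. Let $\varphi$ be a non-increasing cut-off function of $|x_3-t|$, equal to $1$ on $[0,1]$ and supported in $[0,2)$. The coarea formula yields $-\int\varphi^2K\leq4\int\varphi|\varphi'||\sigma|$. Since $|\sigma|^2=4H_\Sigma^2-2K$, the Cauchy--Schwarz inequality and the area bound finish the proof.
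\end{proof}

\begin{lem}\label{good}
Let $t_n\to\infty$. After passing to a subsequence and changing each $t_n$ by at most $1$, there is $\delta>0$ with the following property. The surfaces $(\Sigma-t_ne_3)\cap\{|x_3|\leq\delta\}$ consist of a fixed number of annuli, each of which converges in $C^2$ to an immersed $\cH$-annulus transverse to the horizontal planes. This can be done for two surfaces simultaneously.
\end{lem}
\begin{proof}
Given $\ep_0>0$, Lemma \ref{area} provides slabs of fixed width inside $\{|x_3-t_n|\leq 1\}$ on which $\int|\sigma|^2<\ep_0$. Suppose that $|\sigma|$ is unbounded on their middle halves. The usual point-picking and rescaling then gives a complete minimal surface with $|\sigma|\leq2$, with $|\sigma|=1$ somewhere, and with $\int|\sigma|^2\leq\ep_0$. This is impossible for $\ep_0$ small. So curvature and area are bounded on the middle halves, and a subsequence converges there to a proper immersion. Choose a regular value of $x_3$ on the limit, and a thin slab around it. For two surfaces, apply the argument to their disjoint union.
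\end{proof}

If two such limit annuli share an open piece around a point of height zero, with the same normal, then their curves at height zero have the same image. This follows by unique continuation along those curves.

\subsection{Alexandrov reflection for surfaces with one end}\label{s32}

A \emph{chord} of $\Omega$ is a component of the intersection of $\Omega$ with a line parallel to $e_1$. Its \emph{center} is the $x_1$-coordinate of its midpoint. We have $\nu_1\geq0$ at right endpoints and $\nu_1\leq0$ at left endpoints. The following form of the first contact argument is stable under limits.

\begin{lem}\label{contact}
Let $\Omega_n$ be translates of $\Omega$. Take chords of $\Omega_n$ with left endpoints $q_n\to q$, right endpoints $p_n\to p$, and centers tending to $\lambda$. Assume that:
\begin{enumerate}
\item[(i)] Intrinsic disks of $\partial\Omega_n$ of a fixed small radius around $p_n,q_n$ converge in $C^2$ to disks $D_p,D_q$, and $\nu_1$ does not vanish on any open subset of $D_p$.
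\item[(ii)] All chords with an endpoint in the disk around $p_n$ have center at most $\lambda$.
\end{enumerate}
Then $\nu_1>0$ on $D_p\cap\{x_1>\lambda\}$. The reflection in $x_1=\lambda$ takes a neighborhood of $p$ in $D_p$ onto a neighborhood of $q$ in $D_q$, and respects the normals.
\end{lem}
\begin{proof}
A point with $x_1>\lambda$ and $\nu_1<0$ is the left endpoint of a chord with center greater than $\lambda$. So $\nu_1\geq0$ on $D_p\cap\{x_1>\lambda\}$, and the inequality is strict by (P2) and (i).

Suppose that $x_1(p)>\lambda$. Near $p$ the disks are graphs $x_1=u_n(x_2,x_3)$, with $u_n\to u$. By (ii), $\Omega_n$ contains $\{2\lambda-u_n<x_1<u_n\}$. Thus $D_q$ lies on one side of the reflection of $D_p$ and touches it at $q$. The normals agree, because $\nu_1(q)\leq0<\nu_1(p)$. We conclude by (P1).

Suppose now that $x_1(p)=\lambda$, so that $p=q$. The intrinsic distance from $p_n$ to $q_n$ tends to zero. Otherwise, along a subsequence, smaller disks around them would be disjoint graphs over one plane, with the chord between them. In the limit we would get two ordered tangent disks with mean curvature vectors pointing towards each other, contradicting $H>0$.

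So $D_p=D_q$ near $p$, and $\nu_1(p)=0$. Write the disks as graphs $w_n(x_1,y)\to w(x_1,y)$ over $T_pD_p$, in the direction $\nu(p)$. Fix $(x_1,y)$ near $p$ with $x_1>\lambda$. For $n$ large, the corresponding point of the graph is the right endpoint of a chord. This chord runs below the graph, and by (ii) it extends at least to $2\lambda-x_1$. Hence $w(2\lambda-x_1,y)\geq w(x_1,y)$. Both sides agree for $x_1=\lambda$ and have zero gradient at $p$. The boundary tangency principle gives equality.
\end{proof}

\begin{pro}\label{sym}
All chords of $\Omega$ have the same center.
\end{pro}
\begin{proof}
Let $\lambda^+$ and $\lambda^-$ be the supremum and the infimum of the centers.

\emph{Step 1: cutting $\Omega$.} Let $t$ be a large regular value of $x_3$ on $\Sigma$, and let $B$ be a component of $\Omega\cap\{x_3=t\}$. The curves of $\partial B$ lie in the annular end, so each bounds a compact part of $\Sigma$. These parts form with $B$ a cycle mod $2$ in $\R^3$. Thus no loop in $\Omega$ crosses $B$ exactly once, that is, $B$ separates $\Omega$.

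The finitely many components of $\Omega\setminus\{x_3=t\}$ are therefore arranged in a tree. Exactly one of them is unbounded, since $\Sigma$ has one end. So, for any compact subset of $\Omega$ and any large regular $t$, we can choose $B$ so that the bounded component $\Omega_B$ of $\Omega\setminus B$ contains that subset. Note that $\Omega_B$ is a union of chords.

\emph{Step 2: a maximum principle.} Let $\lambda$ be the supremum of the centers of the chords of $\Omega_B$. Let $E\subset\Sigma$ be the set of limits of endpoints of such chords with centers tending to $\lambda$. It is compact and non-empty. We claim that $E$ meets $\partial B$.

Suppose not. By unique continuation $\nu_1$ does not vanish on an open subset of $\Sigma$, so Lemma \ref{contact} applies, with $\Omega_n=\Omega$, to every limit pair $p,q$. Each point of $\Sigma$ near $p$ with $x_1>\lambda$ is then the right endpoint of a chord that ends exactly at its mirror image. These points and their mirror images are dense near $p$ and $q$. So $E$ is open in $\Sigma$, which is absurd because $\Sigma$ is connected and non-compact.

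\emph{Step 3: passing to the limit.} Take $t_n,\delta$ as in Lemma \ref{good}. Choose $B_n$ at height $t_n$ so that every compact subset of $\Omega$ is eventually in $\Omega_{B_n}$. Let $W_n$ be the component of $\Omega\cap\{|x_3-t_n|<\delta\}$ that contains $B_n$. It is diffeomorphic to $B_n\times(-\delta,\delta)$. After vertical translations, and along a subsequence, the outer curves of $\partial B_n$ converge to a closed curve $\gamma$. All limit curves of $\partial B_n$ lie in the convex hull of $\gamma$.

By Step 2 there are chords of $W_n$ at heights $t_n+o(1)$ whose centers tend to $\lambda^+$. Replace each by the rightmost chord of $W_n$ on its line. This does not decrease the center, and it places the right endpoint on the outer annulus of $\partial W_n$. We apply Lemma \ref{contact} with $\lambda=\lambda^+$. Condition (i) holds by unique continuation, as $\nu_1\neq0$ where $x_1$ is largest on $\gamma$.

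It follows that the reflection in $x_1=\lambda^+$ takes $\gamma$ onto a limit curve of $\partial B_n$. So it takes the interval $x_1(\gamma)$ into itself, and $\lambda^+$ is the midpoint of that interval. The same argument for $-e_1$, with the same $B_n$, shows that $\lambda^-$ is also this midpoint.
\end{proof}

Thus, after a translation,
\begin{equation}\label{bigraph}
\Omega=\{|x_1|<u(x_2,x_3)\},\qquad \nu_1>0\ \text{ on }\Sigma\cap\{x_1>0\}.
\end{equation}
The second property follows from (P2). It shows that $u\geq0$ is continuous on the whole plane, and of class $C^2$ where it is positive. For compact $\Sigma$, \eqref{bigraph} is the classical outcome of Alexandrov reflection; see \cite[Proposition 2.8]{BGM}.

\subsection{Proof of Theorem \ref{two}}

The two reflections generate a dihedral group, and $\cH$ is rotationally symmetric if this group is infinite. So $\cH$ always has two planes of symmetry that bound a wedge $0\leq\theta\leq\pi/m$, with $m\geq2$ an integer, in cylindrical coordinates $(r,\theta,z)$. Translate $\Sigma\in\cM(\cH)$ so that \eqref{bigraph} holds for both planes.

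Every horizontal vector in the wedge is a non-negative combination of the inner normals of its faces. By \eqref{bigraph} and symmetry, $\langle\nu,\partial_r\rangle>0$ on $\Sigma$ away from the axis. At a point of $\Sigma$ on the axis the normal is vertical, and the same inequality shows that $\Omega$ lies locally strictly on one side of the tangent plane. Since horizontal rays from the axis can only leave $\Omega$, we get
$$\Omega=\{z\in I,\ r<\varrho(\theta,z)\}$$
for an open interval $I$ and a positive $C^2$ function $\varrho$. Moreover, $\Sigma$ closes up with one point of the axis at each finite endpoint of $I$. This proves item 1. We extend $\varrho$ continuously by zero for $z\notin I$.

Now let $\Sigma,\Sigma'\in\cM(\cH)$ be in this position, both with their lowest point at the origin. Primes refer to $\Sigma'$.

\begin{lem}\label{nodal}
Every component of $\{\varrho\neq\varrho'\}$ in the strip $[0,\pi/m]\times\R$ meets both sides of the strip.
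\end{lem}
\begin{proof}
Suppose, for instance, that a component $U$ of $\{\varrho>\varrho'\}$ misses the side $\theta=0$. Then $\varrho'>0$ on $U$, since otherwise $U$ would contain a whole horizontal segment of the strip. Let $\widetilde U$ be the union of $U$ and its mirror image in $\theta=\pi/m$. The set
$$E=\{\varrho'<r<\varrho,\ (\theta,z)\in\widetilde U\}$$
is a union of components of $\Omega\setminus\overline{\Omega'}$. It lies in the half-space $0<\theta<\pi$, which we write as $x_1>0$. By \eqref{bigraph}, $E=\{u'(y)<x_1<u(y),\ y\in D\}$, where $y=(x_2,x_3)$ and $D$ is a union of components of $\{u>u'\}$.

We have $u'>0$ on $D$. Indeed, $\Sigma'$ meets $x_1=0$ orthogonally. So near a zero of $u'$ in $D$ there would be some $y\in D$ with $(0,y)\notin\overline{\Omega'}$. The segment $0\leq x_1<u(y)$ would then lie in $E$, which is false.

Thus $u-u'$ obeys the maximum principle on $D$, and it vanishes on $\partial D$. So $D$ is unbounded, and both surfaces are non-compact. The maximum principle on $D\cap\{x_3<t\}$ shows that the maximum of $u-u'$ on $D\cap\{x_3=t\}$ tends to $c:=\sup_D(u-u')>0$ as $t\to\infty$.

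Take $t_n$ as in Lemma \ref{good} for both surfaces, and $y_n\in D$ at height $t_n$ with $(u-u')(y_n)\to c$. By (P2) and unique continuation, $\nu_1>0$ on the part $x_1>0$ of the limit annulus of $\Sigma$. So the translates of $u$ subconverge in $C^2$ on disks of fixed radius around $y_n$.

Consider an intrinsic disk of $\Sigma'$, of small fixed radius, around $(u'(y_n),y_n)$. Its points $(x_1,y)$ satisfy $u(y)-u'(y)=u(y)-|x_1|>c/2$. By connectedness it projects into $D$. Hence $x_1=u'(y)>0$, $\nu_1>0$ and $x_1+c\geq u(y)$ on it.

So the limit annulus of $\Sigma'$, translated by $ce_1$, touches that of $\Sigma$ from one side and with the same normal. By (P1), their curves at height zero differ by the translation $ce_1$. Both curves are compact and symmetric in $x_1=0$, so $c=0$, a contradiction.
\end{proof}

Suppose that $\Sigma\neq\Sigma'$. Near the origin both are graphs of radially increasing functions. By (P1), the leading term of their difference is a non-zero homogeneous harmonic polynomial. By symmetry it takes both signs inside the wedge. So there are $\theta_\pm\in(0,\pi/m)$ such that $\pm(\varrho-\varrho')(\theta_\pm,z)>0$ for all small $z>0$. Exchanging the surfaces if needed, let $\theta_+<\theta_-$.

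By Lemma \ref{nodal}, we can join $(\theta_+,0)$ to the side $\theta=\pi/m$ through $\{\varrho>\varrho'\}$, and $(\theta_-,0)$ to the side $\theta=0$ through $\{\varrho<\varrho'\}$. These paths are disjoint and lie in the half-strip $z\geq0$, but their endpoints alternate along its boundary. This contradiction proves item 2. Item 3 follows from items 1 and 2. \qed

\section{Properly embedded $\cH$-surfaces: one reflection}\label{s4}

\begin{teo}\label{one}
Let $g\geq3$ and $l\in\{0,1\}$. Every $C^\infty$ neighborhood of the constant $1$ contains a function $\cH\in C^\infty(\S^2)$ such that:
\begin{enumerate}
\item $\cH(x_1,x_2,-x_3)=\cH(x_1,x_2,x_3)$.
\item There is a strictly convex $\cH$-sphere.
\item There is a properly embedded $\cH$-surface of genus $g$ with exactly $l$ ends.
\end{enumerate}
For $g=9,12,15,\dots$ we can also take $\cH$ invariant under the rotation of angle $2\pi/3$ about the $x_3$-axis.
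\end{teo}

In the last case the symmetry group has no fixed points in $\S^2$. So Corollary \ref{cortwo} is also false with one reflection.

We put $k=3$ when the rotational symmetry is required, and $k=1$ otherwise. A real trigonometric polynomial is \emph{admissible} if its frequencies are odd multiples of $k$. By antiperiodic extension and Fej\'er's theorem, these polynomials are uniformly dense among continuous functions on any compact interval of length less than $\pi/k$. We identify horizontal vectors with complex numbers.

\subsection{Forces on unduloids}

The \emph{flux} \cite{KKS} through a boundary curve $c$ of a compact immersed surface $M$ is
$$\Phi=\frac1{2\pi}\Big(\int_c\mu-2\int_D{\bf n}\Big).$$
Here $\mu$ is the outer conormal, and $D$ is a disk spanning $c$ whose normal ${\bf n}$ continues the orientation $\nu$ of $M$. Adding over the boundary curves, the divergence theorem gives
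\begin{equation}\label{balance}
\sum\Phi=-\frac1\pi\int_M(H-1)\,\nu .
\end{equation}

Let $Q=\tau T$, with $T$ a horizontal unit vector and $0<\tau<1/8$. The unduloid with $H=1$ and flux $Q$ has axis parallel to $T$. Its radius $r$ satisfies $r\cos\phi-r^2=\tau$, where $\sin\phi=\langle\nu,T\rangle$. We write its period vector as $V(Q)=\ell(\tau)T$, and recall that $\ell(\tau)\to2$ as $\tau\to0$.

In one period, each normal with $\cos^2\phi>4\tau$ occurs twice, at the two roots $r$ of that equation. There $|K|=r^{-2}\cos\phi\sqrt{\cos^2\phi-4\tau}$. So $\nu$ takes the area measure of one period to $\omega_\tau(\langle\xi,T\rangle)\,d\xi$, where
$$\omega_\tau(t)=\frac{1-2\tau-t^2}{\sqrt{(1-t^2)(1-4\tau-t^2)}},\qquad t^2<1-4\tau .$$

Let $\mathcal V$ be the space of functions $h\in C^\infty(\S^2)$ that are even in $\xi_3$, invariant under the rotation of angle $2\pi/k$, supported in $\xi_1^2+\xi_2^2<1/4$, and satisfy $\int h(\xi)\xi\,d\xi=0$. The \emph{force} exerted by $h\in\mathcal V$ is the horizontal vector
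$$F_h(Q)=-\frac1\pi\int_{\rm period}h(\nu)\,\nu=-\frac1\pi\int_{\S^2}h(\xi)\,\omega_\tau(\langle\xi,T\rangle)\,\xi\,d\xi .$$
It is smooth in $Q$. We write $F_h(\tau e^{i\theta})=(F^1+iF^2)e^{i\theta}$.

\begin{lem}\label{force}
Take finitely many different numbers $\tau_j\in(0,1/8)$. By a choice of $h\in\mathcal V$, the functions $F^1,F^2,\partial_\tau F^1,\partial_\tau F^2$ on all the circles $\tau=\tau_j$ can be made equal to arbitrary admissible polynomials in $\theta$.
\end{lem}
\begin{proof}
It suffices to treat one frequency $n$, a positive odd multiple of $k$. Write $\xi_1+i\xi_2=ye^{i\vartheta}$, and take $h={\rm Re}(c(y)e^{in\vartheta})$ with $c\in C_0^\infty((0,1/2),\mathbb C)$. For a fixed nowhere zero density $dm(y)$ we have
$$F^1={\rm Re}\Big(e^{in\theta}\int c\,a_\tau\,dm\Big),\qquad F^2={\rm Re}\Big(ie^{in\theta}\int c\,b_\tau\,dm\Big),$$
where
\begin{align*}
a_\tau(y)&=\int_0^{2\pi}\cos n\vartheta\,\cos\vartheta\ \omega_\tau(y\cos\vartheta)\,d\vartheta,\\
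b_\tau(y)&=\int_0^{2\pi}\sin n\vartheta\,\sin\vartheta\ \omega_\tau(y\cos\vartheta)\,d\vartheta .
\end{align*}
Also, $h\in\mathcal V$ if $\int c\,dm=0$. So we must show that the constant $1$ and the functions $a_\tau,\partial_\tau a_\tau,b_\tau,\partial_\tau b_\tau$, for $\tau=\tau_j$, are linearly independent on $(0,1/2)$.

Take a linear relation in which these functions have coefficients $\alpha_j,\alpha_j',\beta_j,\beta_j'$. Put $U_j=\alpha_j\omega_\tau+\alpha_j'\partial_\tau\omega_\tau$ and $W_j=\beta_j\omega_\tau+\beta_j'\partial_\tau\omega_\tau$, at $\tau=\tau_j$. Integration by parts gives
$$\int_0^{2\pi}\sin n\vartheta\,\sin\vartheta\,\cos^{2q}\vartheta\,d\vartheta=\frac n{2q+1}\int_0^{2\pi}\cos n\vartheta\,\cos^{2q+1}\vartheta\,d\vartheta,$$
and the last integral is positive for $q\geq n$. Comparing coefficients of $y^{2q}$, we find that $\sum_j[(tU_j)'+nW_j]$ is a polynomial in $t$.

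Analytic continuation around $t_j=\sqrt{1-4\tau_j}$ changes the sign of the $j$-th summand and of no other. Hence $(tU_j)'+nW_j=0$ for each $j$. Now
$$\partial_\tau\omega_\tau=4\tau(1-t^2)^{-1/2}(1-4\tau-t^2)^{-3/2}.$$
The term of order $-5/2$ at $t=t_j$ gives $\alpha_j'=0$. The term of order $-3/2$ at $t=1$ then gives $\alpha_j=0$. So $W_j=0$, which forces $\beta_j'=\beta_j=0$.
\end{proof}

\subsection{Balanced planar networks}

\begin{lem}\label{net}
There is a connected embedded network in $\R^2$ with first Betti number $g$, formed by $l$ rays and finitely many smooth compact arcs, such that:
\begin{enumerate}
\item The edges $A$ carry pairwise different weights $m_A>0$.
\item At each junction, the outgoing unit tangents $d_A$ form angles greater than $\pi/3$ with each other, and $\sum m_Ad_A=0$.
\item Each compact arc, with a chosen orientation, turns by less than $\pi/k$. Its curvature never vanishes, and is an admissible polynomial $\kappa_A(\theta)$ in the tangent angle.
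\end{enumerate}
\end{lem}
\begin{proof}
Let $a_0=\sin(\pi/8)$. Start with the unit circle and $p\geq2$ chords $x_1=a$ with $|a|\leq a_0$, including $a=\pm a_0$. If $k=3$, add the chords $x_2=\pm a_0$. The Betti number is $p+1$ for $k=1$ and $3(p+1)$ for $k=3$, so we can make it $g$. If $l=1$, add the outward ray at $(1,0)$. All angles are at least $3\pi/8$, and each circular edge turns by less than $\pi/k$.

Give the straight edges a small weight $\delta$. Give each circular edge the weight $1-\delta\sum a$, where the sum is over the chords $x_i=a$ for which the edge lies in $x_i\geq a$. The interior junctions are then balanced. At an end of the chord $x_i=a$, let $A$ be the circular edge in $x_i\geq a$ and $A'$ the other one. Then $m_{A'}-m_A=\delta a$. By the law of cosines there are balanced directions for these three weights, and the product of $d_A$ with the direction of the chord tends to $a$ as $\delta\to0$. This is its value in the original figure. The same applies at the foot of the ray, with $a=0$. So there are balanced directions at all junctions that converge to the original ones.

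The straight segments form a bipartite graph. Rotate the directions at each of its vertices by $\beta$ or $-\beta$, according to the class of the vertex. We fix $\beta$ small first, and then $\delta$ much smaller. Next we perturb the weights very slightly to make them different. A small change of the directions restores balance, because at no junction are they all parallel.

For each compact edge, the direction of the segment joining its endpoints now lies strictly between the two prescribed tangent directions. So we can replace the edge by a $C^1$-close arc with non-vanishing curvature, the same endpoints and the prescribed tangents. The ray is drawn in its new direction. Finally, the displacement $\int e^{i\theta}\kappa(\theta)^{-1}d\theta$ along an arc is a submersion as a function of $\kappa$. So we can approximate $\kappa$ by an admissible polynomial without changing the displacement.
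\end{proof}

\subsection{Gluing spheres along a graph}

Fix $\Lambda>1$ and $\beta_0>\pi/3$. A \emph{configuration of size $\tau$} is a finite simple graph without isolated vertices, with a horizontal vector $P_e=\tau_eT_e$, $|T_e|=1$, for each oriented edge $e$. We require that $\tau/\Lambda\leq\tau_e\leq\Lambda\tau$, that reversing $e$ changes the sign of $P_e$, and that the vectors issuing from one vertex form angles at least $\beta_0$. We also fix a smooth function $\zeta\geq0$ on $\S^2$, even in $\xi_3$, not identically zero, and supported in $|\xi_3|>1/2$.

The essential feature of the next result is that its constants do not depend on the graph.

\begin{pro}\label{glue}
There are $\tau_0,C_0>0$, depending only on $\Lambda,\beta_0,\zeta$, with the following property. Take a configuration of size $\tau<\tau_0$, and a smooth $\cH$, even in $x_3$, with $\|\cH-1\|_{C^3}\leq\tau$. Then there is a closed surface $M$, divided by curves $c_e$ (one for each edge) into spheres with holes $M_i$ (one for each vertex), and there are immersions $X$ of the pieces, such that:
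\begin{enumerate}
\item[(a)] The immersions are symmetric in $x_3=0$, and fit together across each $c_e$ after a horizontal translation. For certain horizontal vectors $\lambda_i$,
\begin{equation}\label{proj}
H_X=\cH(-\nu)+\zeta(\xi)\langle\lambda_i,\xi\rangle\quad\text{on }M_i,
\end{equation}
where $\xi\in\S^2$ is the parameter on $M_i$. On the support of $\zeta$ we have $\nu=\xi+o(1)$.
\item[(b)] The flux $\Phi_e$ through $c_e$ satisfies $|\Phi_e-P_e|\leq C_0\tau^2$.
\item[(c)] Each piece lies within distance $o(1)$ of a unit sphere. The union of two pieces adjacent along $e$ is embedded, and the centers of their spheres differ by $2T_e+o(1)$.
\end{enumerate}
Here $o(1)\to0$ uniformly as $\tau\to0$. For a fixed graph, these objects depend continuously on $(P,\cH)$.
\end{pro}
\begin{proof}
\emph{Step 1: the initial surface.} Let $\chi$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Take a unit sphere for each vertex. For each edge $e$ issuing from it, let $r$ be the distance to the axis $\R T_e$, and let $\chi_e=\chi(10r)$ on the cap around $T_e$, extended by zero. Replace the cap $r\leq1/5$ by the graph, in the direction $T_e$, of
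$$1+\chi_e\,\tau_e\Big(\log\frac2{\tau_e}-{\rm arccosh}\frac r{\tau_e}\Big)+\Big(1-\chi\Big(\frac r{2\tau_e}\Big)\Big)\big(\sqrt{1-r^2}-1\big),\qquad r\geq\tau_e .$$
For $r\leq2\tau_e$ this is half of a catenoidal neck. So the pieces fit together along the waists $r=\tau_e$ after translations. We get a closed surface $M$ and a locally defined immersion $X_0$, with normal $\nu_0$ and metric $g_0$. Extend $r$ to $M$ as a smooth function comparable to $1$ outside the caps.

Fix $\alpha\in(0,1)$. Let $\|w\|_{j,\gamma}$ be the supremum of $r^{-\gamma}\|w\|_{C^{j,\alpha}}$ over the unit balls of the metric $r^{-2}g_0$. This metric has uniformly bounded geometry.

We have $H_{X_0}-1=O(\tau/r)$, with the corresponding bounds for derivatives. For $r\leq4\tau_e$ this holds because a catenoid of size $\tau$ has been changed by $O(\tau^2)$. For $r\geq1/10$ it is clear. In between, the mean curvature operator of a graph is the Laplacian plus terms $O(|Du|^2)D^2u$. So the interaction of the spherical and catenoidal summands is $O(\tau+\tau^2/r^2)$. Thus
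\begin{equation}\label{err}
\|H_{X_0}-1\|_{0,-1/2}\leq C\tau^{1/2}.
\end{equation}

\emph{Step 2: the linear problem.} On the $i$-th piece we look for
$$X=X_0+w\nu_0+\sum_{e\text{ from }i}\chi_ed_e,$$
with $w\in C^{2,\alpha}(M)$ and one vector $d_e\in\R^3$ for each oriented edge. Near a waist the last term is a translation, so the pieces still fit. We impose two side conditions. First, $\sum_{e\text{ from }i}d_e=0$ at each vertex. Second, on each waist the Fourier modes $0,\pm1$ of $w$ and of its conormal derivative vanish. For now we allow $\lambda_i\in\R^3$, and we put
$$\|(w,d,\lambda)\|=\|w\|_{2,3/2}+\max|d_e|+\max|\lambda_i| .$$

Let $L$ be the derivative at zero of $H_X-\zeta\langle\lambda_i,\xi\rangle$. It has index zero. Indeed, each unoriented edge adds six unknowns and six conditions, and each vertex adds three of each. We claim that, for $\tau$ small,
\begin{equation}\label{lin}
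\|(w,d,\lambda)\|\leq C\|L(w,d,\lambda)\|_{0,-1/2},
\end{equation}
with $C$ independent of the configuration. If not, take configurations with $\tau\to0$, and triples of norm one whose images tend to zero.

Choose any vertex in each configuration. Along a subsequence we get a limit $(w,d,\lambda)$ on $\S^2$ punctured at the points $T_e$. The bounded function $v=w+\sum\chi_e\langle d_e,\xi\rangle$ satisfies $(\Delta+2)v=-2\zeta\langle\lambda,\xi\rangle$, so its singularities are removable. Testing with $\langle\lambda,\xi\rangle$ gives $\lambda=0$. Hence $v=\langle c,\xi\rangle$ for some $c$. Near $T_e$ we have $\langle c-d_e,\xi\rangle=w=O(r^{3/2})$, so $d_e=c$. The first side condition gives $c=0$, and the limit vanishes.

As the vertices were arbitrary, $d$ and $\lambda$ tend uniformly to zero, and so does $w$ where $r$ is bounded below. By the Schauder estimates, $r^{-3/2}|w|$ stays away from zero at some points with $r\to0$. We rescale there, and find two cases.

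If $r/\tau\to\infty$, we get a non-zero harmonic function on $\R^2\setminus\{0\}$ bounded by $C|x|^{3/2}$. Fourier expansion excludes this. Otherwise we get a non-zero Jacobi field on the catenoid:
$$w_{ss}+w_{\theta\theta}+2w/\cosh^2s=0,\qquad|w|\leq C\cosh^{3/2}s .$$
Its modes $0,\pm1$ vanish by the second side condition. Its modes $\pm n$, $n\geq2$, are combinations of $e^{\pm ns}(n\mp\tanh s)$, so they vanish by the growth bound. This contradiction proves \eqref{lin}.

\emph{Step 3: the nonlinear problem.} On the caps, $rH_X$ is a smooth function of $d$ and of the scale invariant $2$-jet of $w/r$. This jet has size at most $Cr^{1/2}\|w\|_{2,3/2}$. So $(w,d)\mapsto H_X$ has uniformly bounded second derivative, for our norms, on a fixed small ball. On that ball, $\cH(-\nu)-1$ has norm and Lipschitz constant $O(\tau)$.

By \eqref{err}, \eqref{lin} and the contraction principle, \eqref{proj} has a unique solution in a fixed smaller ball, and
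\begin{equation}\label{bound}
\|(w,d,\lambda)\|\leq C\tau^{1/2}.
\end{equation}
This solution depends continuously on the data. By uniqueness it is symmetric, so the vectors $d_e,\lambda_i$ are horizontal.

\emph{Step 4: geometric properties.} By \eqref{bound}, the neck $r\leq2\tau_e$, rescaled by $1/\tau_e$, is within $O(\tau)$ of the catenoid in $C^2$. So the flux $\Phi_e'$ through the waist is $P_e+O(\tau^2)$. We define $c_e$ as the curve in this neck where $\langle\nu,\Phi_e'\rangle=0$. It is a closed curve near the waist, because the Gauss map of the catenoid is a diffeomorphism onto its image. We cut $M$ along these curves. Then (b) follows from \eqref{balance}.

For $r\geq2\tau_e$, two adjacent pieces of $X_0$ lie on opposite sides of the plane of the waist, at distance at least $c(\tau+r^2)$ from it. On the other hand,
$$|w|\leq C\tau^{1/2}r^{3/2}\leq C\tau^{1/4}(\tau+r^2).$$
So they remain disjoint there. Each piece and each neck remains embedded, since the perturbation is small in the scale invariant $C^1$ norm. The rest of (a) and (c) is clear from \eqref{bound}.
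\end{proof}

\subsection{Proof of Theorem \ref{one}}

Take the network of Lemma \ref{net}. Choose $\Lambda$ so that all its weights lie in $(1/\Lambda,\Lambda)$, and $\beta_0>\pi/3$ smaller than all its angles. Fix $\tau>0$ small in terms of the network. From now on, constants may depend on $\tau$.

\medskip
\emph{Step 1: a limit system.} Let $A$ be a compact arc from the junction $v$ to the junction $v'$. Parametrize it as $y^A(t)$, $0\leq t\leq L_A$, with speed $\ell(\tau m_A)$. Let $Q^A(t)$ be its tangent vector of length $\tau m_A$. Then $(Q^A,y^A)$ solves
\begin{equation}\label{ode}
Q'=F_h(Q),\qquad y'=V(Q),
\end{equation}
provided that $F^1=0$ and $F^2=\tau m_A\ell(\tau m_A)\kappa_A$ on the circle of radius $\tau m_A$. The weights are different, so Lemma \ref{force} gives one $h_0\in\mathcal V$ that works for all the arcs. On the ray, $Q^A$ is constant. By the same lemma we can also require that $F_{h_0}=0$ and $DF_{h_0}=-{\rm Id}$ at this vector.

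Let $N$ be the number of compact arcs. For $h$ near $h_0$, solve \eqref{ode} on each of them with the same initial values. Let $\Xi(h)\in\R^{4N}$ collect the differences between the final values and $(Q^A(L_A),v')$.

We claim that $D\Xi(h_0)$ is onto. By Lemma \ref{force}, the variations of $F_h$ along the curves $Q^A$ are dense among all $N$-tuples of continuous $\R^2$-valued functions. So it is enough to consider arbitrary continuous variations, on a single arc. Then $\delta Q$ is any $C^1$ function with $\delta Q(0)=0$, and $\delta y(L_A)=\int DV(Q^A)\,\delta Q\,dt$. The range of $DV(Q^A(t))$ contains the normal of the arc, which is not constant. So $\delta Q(L_A)$ and $\delta y(L_A)$ are arbitrary, as claimed.

Hence there is an affine family $h_s\in\mathcal V$, $s\in\R^{4N}$, with $\Xi(h_s)=s+O(|s|^2)$. We write $F_s=F_{h_s}$.

\medskip
\emph{Step 2: the function $\cH$.} For $s$ and $\ep>0$ small, put
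$$\cH(-\xi)=1+\ep h_s(\xi)+\langle a,\xi\rangle .$$
We choose $a=a(\ep,s)\in\R^3$ so that a small normal graph $w$ over $\S^2$ is an $\cH$-surface. This is possible by the implicit function theorem, since $(w,a)\mapsto\frac12(\Delta+2)w+\langle a,\xi\rangle$ is invertible when $w$ is taken orthogonal to the linear functions. That graph is a strictly convex $\cH$-sphere. We have $a=O(\ep^2)$, because $\int h_s\xi=0$. By uniqueness, $a$ is horizontal, and it vanishes if $k=3$. So $\cH$ has the required symmetries, and $\cH\to1$ in $C^\infty$ as $\ep\to0$. It remains to prove item 3 for every small $\ep$ and a suitable $s$.

\medskip
\emph{Step 3: a fixed point problem.} Replace each compact arc $A$ by a path with edges $j=0,\dots,n_A$, where $n_A=\lfloor L_A/\ep\rfloor$. The vertex $j$ lies between the edges $j-1$ and $j$. Replace the ray by such a path of arbitrary finite length, ending at a vertex of degree one, the \emph{tip}. All estimates below are independent of that length.

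We fix a small $s_0$, then $\rho\ll s_0$, and then take $\ep$ small. Consider the compact convex set
$$\mathcal K=\{(P,s):\ |s|\leq s_0,\ |P^A_j-Q^A(\ep j)|\leq2C_0\tau^2\text{ for all }A,j\}.$$
Proposition \ref{glue} applies at every point of $\mathcal K$. For each vertex $i$ let
$$G_i=-\frac1{\pi\ep}\int_{M_i}(\cH(-\nu)-1)\,\nu .$$
These vectors are horizontal and uniformly bounded. By \eqref{balance} and (a),
\begin{equation}\label{mult}
|\lambda_i|\leq C\,\Big|\sum_{e\text{ from }i}\Phi_e-\ep G_i\Big| .
\end{equation}

Fix an edge $A$ of the network, starting at $v$. Let $x_j$ be the barycenter of $c_j$, and $o_v$ that of $M_v$. Their differences are computed inside one piece, and are horizontal. For $1\leq j\leq n_A$ define the error
$$R_j=\big(G_j-F_s(\Phi_{j-1}),\ x_j-x_{j-1}-V(\Phi_{j-1})\big)\in\R^4 .$$
It is uniformly bounded. Put $\bar R_j=R_j$ if the vertex $j$ is within $\ep^{-1/2}$ steps of a junction. Otherwise, let $\bar R_j$ be the point nearest to $R_j$ in the closed ball of radius $\rho$ about the origin. Define recursively
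\begin{align*}
(Q_0,y_0)&=\Big(Q^A(0)+\frac{\ep G_v}{\deg v},\ v+\ep(x_0-o_v)\Big),\\
(Q_j,y_j)&=(Q_{j-1},y_{j-1})+\ep\big(F_s(Q_{j-1}),V(Q_{j-1})\big)+\ep\bar R_j .
\end{align*}
If $A$ is a compact arc ending at $v'$, define its defect
$$D_A=\Big(Q_{n_A}+\frac{\ep G_{v'}}{\deg v'}-Q^A(L_A),\ y_{n_A}+\ep(o_{v'}-x_{n_A})-v'\Big),$$
and let $D=(D_A)\in\R^{4N}$.

The recursion is a perturbed Euler scheme for \eqref{ode}. On the compact arcs, the discrete Gronwall inequality gives
\begin{equation}\label{gron}
\begin{gathered}
|Q_j-Q^A(\ep j)|+|y_j-y^A(\ep j)|\leq C(s_0+\rho+\sqrt\ep),\\
|D-\Xi(h_s)|\leq C(\rho+\sqrt\ep).
\end{gathered}
\end{equation}
The bound for $Q_j$ also holds along the ray. Indeed, the first $\ep^{-1/2}$ steps move $Q_j$ by $O(\sqrt\ep)$. After them, since $DF_{h_0}(Q^A)=-{\rm Id}$,
$$|Q_j-Q^A|\leq(1-\ep/2)|Q_{j-1}-Q^A|+C\ep(s_0+\rho).$$
By (b) and \eqref{gron}, the continuous map $(P,s)\mapsto(P-\Phi+Q,\ s-D)$ takes $\mathcal K$ into itself. By Brouwer's theorem it has a fixed point, at which $\Phi=Q$ and $D=0$.

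\medskip
\emph{Step 4: removing the truncation.} Consider such a fixed point. The network is balanced, so $\sum\Phi_e=\ep G_v$ at each junction, and $\lambda_v=0$ by \eqref{mult}. At every other vertex except the tip, $\sum\Phi_e=Q_j-Q_{j-1}=O(\ep)$, and so $\lambda_j=O(\ep)$.

We claim that, for $\ep$ small, $|R_j|\leq\rho$ at all vertices more than $\ep^{-1/2}$ steps away from the junctions and the tip. If not, take offending vertices with $\ep\to0$. As $\tau$ is fixed, \eqref{bound} gives uniform $C^{2,\alpha}$ bounds. A subsequence therefore converges, locally in $C^2$, to a doubly infinite chain of pieces with $H=1$. This chain still satisfies \eqref{bound}, and hence (b) and (c).

By \eqref{balance}, all its fluxes equal one vector $Q$. By (b) and (c), its spheres advance in the direction of $Q$ up to a small angle, so it is a properly embedded annulus. By \cite{KKS}, a properly embedded annulus of non-zero constant mean curvature is a Delaunay surface. So the chain is the unduloid with flux $Q$.

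Along the limit curves $c_e$ we have $\langle\nu,Q\rangle=0$ and $K<0$, so they are neck circles. By (c), each piece is then exactly one period. From the definitions of $F_s$ and $V$ we get $R_j\to0$, a contradiction. This proves the claim.

Thus $\bar R_j=R_j$, except possibly near the tip. Since $\Phi=Q$, the recursion becomes
$$\Phi_j-\Phi_{j-1}=\ep G_j,\qquad y_j-y_{j-1}=\ep(x_j-x_{j-1}).$$
The first identity and \eqref{mult} give $\lambda_j=0$. The second, with $D=0$, shows that assembling the pieces along an arc gives $o_{v'}-o_v=(v'-v)/\ep$. So the translations add up to zero around every cycle of the network, and $X$ is globally defined.

If $l=0$, we have a closed immersed $\cH$-surface of genus $g$. If $l=1$, keep $\ep$ fixed and let the length of the last path tend to infinity. By \eqref{bound} and $|s|\leq s_0$, a subsequence converges to an $\cH$-surface of genus $g$ with one end, which satisfies the same estimates. In both cases the surface is smooth, by elliptic regularity.

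\medskip
\emph{Step 5: embeddedness.} The union of two adjacent pieces is embedded, by (c). Fix $c>0$ small in terms of the network, and take two non-adjacent vertices at most $c/\ep$ steps apart. If they lie on one edge of the network, the steps between them are almost parallel. The centers of their spheres are then at distance greater than $3$.

Otherwise, they are $i\geq1$ and $j\geq1$ steps from a junction, along different edges. Since $c$ and $\tau$ are small, their centers are at distance at least
$$2(i+j)\sin(\beta_0/2)\geq4\sin(\beta_0/2)>2 .$$
In both cases the pieces are disjoint, by (c).

Finally, by \eqref{gron}, the centers scaled by $\ep$ follow the compact arcs as closely as we wish. Along the ray they advance with almost constant steps inside a narrow cone. The network is embedded, so vertices more than $c/\ep$ steps apart have centers at distance at least $c'/\ep$, for some $c'>0$. Hence the surface is properly embedded, and Theorem \ref{one} is proved. \qed

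\end{document}
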